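\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mom}{Mom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Completeness of Integration by Parts\\ for Feynman Integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
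\noindent
We prove that the integration by parts identities in momentum space generate all recurrences of a family of Feynman integrals. This holds for any number of loops and any masses, provided the external Gram matrix is invertible. It answers a question of Bitoun, Bogner, Klausen, and Panzer. The proof treats the Schwinger integrand as the Fourier--Laplace transform of a measure on an orbit. In integer dimensions, Gram determinants supply the missing generators. For independent masses, we obtain completeness at integer exponents as well. We also exhibit a graph whose Lee--Pomeransky annihilator is not generated in order one.
\end{abstract}

\section{Introduction}

Calculations in perturbative quantum field theory produce large numbers of Feynman integrals. They are feasible because these integrals satisfy linear relations, which reduce them to a short list of master integrals. The standard source of relations is {\em integration by parts} (IBP) in momentum space, introduced by Chetyrkin and Tkachov \cite{CT} in 1981 and made into an algorithm by Laporta \cite{Lap}. The subject of this article is whether that method finds every relation.

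Much is known about the IBP identities. Baikov \cite{Bai} expressed them through a Gram determinant. Lee \cite{Lee} showed that they form a Lie algebra and imply the Lorentz invariance identities. Smirnov and Petukhov \cite{SP} used the orbits of the corresponding group to prove that finitely many master integrals suffice. B\"ohm et al.~\cite{BGLSZ} determined the logarithmic vector fields of Baikov's determinant.

The closest earlier work is that of Bitoun, Bogner, Klausen, and Panzer \cite{BBKP}. They identified the recurrences of a family with the annihilator of $\cG^s$ in the Weyl algebra, where $\cG$ is the polynomial of Lee and Pomeransky \cite{LP}. They proved that the number of master integrals modulo {\em all} recurrences is an Euler characteristic. The IBP identities generate a left ideal $\Mom$ inside the annihilator. Two questions were raised in \cite[Section 2]{BBKP}:
\begin{itemize}
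\item[(A)] Do $\Mom$ and $\Ann(\cG^s)$ agree once we allow coefficients that are rational in the exponents and in the dimension?
\item[(B)] Is $\Ann(\cG^s)$ always generated by operators of order one?
\end{itemize}
To our knowledge, both have remained open. We show that the answer to (A) is yes, under the usual assumption that the external Gram matrix is invertible. For the polynomials of Feynman graphs, the answer to (B) is no.

Our approach comes from statistics. Adamer, L\H{o}rincz, Sattelberger, and Sturmfels \cite[Section 6]{ALSS}, extending work of Koyama \cite{Koy}, found the annihilator of the Fourier--Laplace transform of the Haar measure on a compact matrix group. They showed that the equations of the group and its Lie algebra define a simple equivariant $D$-module. Simplicity survives the Fourier transform, so there is no room for further operators. We apply this idea to the distribution of the scalar products of the loop momenta. Here the orbit is not closed, and the measure is only invariant up to a character. What happens on the boundary of the orbit depends on the dimension of spacetime.

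Section \ref{sec2} reviews Feynman integrals and the IBP operators. In Section \ref{sec3} we prove that these operators generate a maximal left ideal when the dimension is not an integer. Section \ref{sec4} treats the dimension as a polynomial variable, and then as an integer. Theorem \ref{thm:ann} says exactly when the IBP ideal is the full annihilator. Questions (A) and (B) are answered in Theorems \ref{thm:A} and \ref{thm:B}.

Up to that point the exponents are symbols, whereas applications need integers. In Section \ref{sec6} we prove that, for independent masses, every linear relation among integrals with integer exponents comes from integration by parts.

\section{Feynman integrals and their recurrences}\label{sec2}

This section fixes notation, following \cite{BBKP}. We use Euclidean signs. The Minkowski conventions of \cite{BBKP} are obtained by negating the scalar product.

Consider loop momenta $\ell_1,\ldots,\ell_L$ and external momenta $p_1,\ldots,p_E$, where $L\geq1$ and $E\geq 0$. {\em We assume that the Gram matrix $(p_j\cdot p_k)$ is invertible.} After a linear change of the $p_k$ over $\CC$, it is the identity matrix. The remaining scalar products form matrices $S=(\ell_i\cdot\ell_j)$ and $B=(\ell_i\cdot p_k)$. These are coordinates on the affine space
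$$ Z\,=\,\Sym_L\times\,\CC^{L\times E},\qquad N\,=\,\dim Z\,=\,\tbinom{L+1}{2}+LE, $$
where $\Sym_L$ denotes the symmetric $L\times L$ matrices.

A {\em family} is a system of affine coordinates $z_1,\ldots,z_N$ on $Z$. Typically $z_a=k_a^2+m_a$, where $k_a$ is a linear combination of the momenta and $m_a$ is a squared mass. One takes the propagators of a graph and adds auxiliary ones until there are $N$ of them. The masses are arbitrary: they may vanish or coincide. The Feynman integrals of the family are
$$ I(\nu)\,=\,\pi^{-Ld/2}\int z_1^{-\nu_1}\cdots z_N^{-\nu_N}\;{\rm d}^d\ell_1\cdots{\rm d}^d\ell_L. $$

To give a meaning to complex $d$, one introduces variables $x_1,\ldots,x_N$ and writes
$$ \textstyle\sum_a x_az_a\,=\,\tr(\Lambda S)+2\tr(Q^{\rm t}B)+h. $$
The scalar $h$ and the entries of $\Lambda\in\Sym_L$ and $Q\in\CC^{L\times E}$ are linear forms in $x$. The {\em Symanzik polynomials} are $\cU=\det\Lambda$ and $\cF=\cU\cdot(h-\tr(Q^{\rm t}\Lambda^{-1}Q))$. They are homogeneous of degrees $L$ and $L+1$. For integers $d\geq E$ and positive definite $\Lambda$, Gaussian integration gives
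\begin{equation}\label{eq:f}
\pi^{-Ld/2}\int e^{-\sum_a x_az_a}\;{\rm d}^d\ell_1\cdots{\rm d}^d\ell_L\,\,=\,\,\cU^{-d/2}\,e^{-\cF/\cU}\,\,=:\,\,f .
\end{equation}
Thus $f$ is the Fourier--Laplace transform of the image of Lebesgue measure in $Z$. The formula for $f$ makes sense for all $d$, and $I(\nu)$ is its Mellin transform:
$$ I(\nu)\,=\,\int_{\RR_{>0}^N} f\,\prod_{a=1}^N\frac{x_a^{\nu_a-1}\,{\rm d}x_a}{\Gamma(\nu_a)}. $$

Let $D=\CC[x_1,\ldots,x_N]\langle\partial_1,\ldots,\partial_N\rangle$ be the Weyl algebra, with action written $\bullet$. Replacing $f$ by $x_af$ turns $I(\nu)$ into $\nu_aI(\nu+e_a)$. Replacing $f$ by $-\partial_a\bullet f$ turns it into $I(\nu-e_a)$. Operators that annihilate $f$ are therefore recurrences for $I(\nu)$. Until Section \ref{sec6} we need no integrals, and we regard $f$ as an element of the $D[d]$-module $\CC[d][x,\cU^{-1}]f$.

The substitutions $\ell\mapsto g\ell+bp$ form the group $\GL_L\ltimes\,\CC^{L\times E}$. It acts on $Z$ by affine maps, with vector fields
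$$ \xi_{ij}\,=\,\ell_j\cdot\frac{\partial}{\partial\ell_i}\qquad\text{and}\qquad\eta_{ik}\,=\,p_k\cdot\frac{\partial}{\partial\ell_i}. $$
Let $\xi=\sum_a\xi^a(z)\,\partial/\partial z_a$ be one of these. Let $c_\xi$ be its divergence in momentum space, which is $d\,\delta_{ij}$ for $\xi_{ij}$ and zero for $\eta_{ik}$. The IBP identity states that $(\xi+c_\xi)\bullet z^{-\nu}$ has integral zero. It is the recurrence given by the operator
\begin{equation}\label{eq:O}
O_\xi\,=\,\sum_{a=1}^N x_a\,\xi^a(-\partial_1,\ldots,-\partial_N)\,-\,c_\xi .
\end{equation}
The {\em IBP ideal} $J$ is the left ideal of $D[d]$ generated by these $L(L+E)$ operators. We write $J_d\subset D$ for its specialization at $d\in\CC$. Integrating by parts in \eqref{eq:f} shows that $O_\xi\bullet f=0$ for large integers $d$. Since $(O_\xi\bullet f)/f$ is polynomial in $d$, the ideal $J$ annihilates $f$.

\begin{example}\label{ex:bubble}
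The massless bubble has $z_1=\ell^2$ and $z_2=(\ell+p)^2$, with $p^2=1$. Here $\cU=x_1+x_2$ and $\cF=x_1x_2$. The ideal $J$ is generated by
$$ -2x_1\partial_1-x_2(\partial_1+\partial_2+1)-d\qquad\text{and}\qquad (x_1+x_2)(\partial_1-\partial_2)+x_2-x_1. $$
\end{example}

\section{A simple holonomic module}\label{sec3}

We first bring $J$ into a normal form that is the same for all families with given $L$ and $E$. For a symmetric matrix of variables $X$, let $\nabla^X$ be the symmetric matrix with entries $\frac12(1+\delta_{ij})\,\partial/\partial X_{ij}$. Let $D_X$ and $D_B$ be the Weyl algebras in the entries of $X$ and of $B$.

\begin{lemma}\label{lem:normal}
There is an isomorphism of algebras $\kappa:D\to D_X\otimes D_B$ such that $\kappa(\cU)=\det X$ and $\kappa(J)$ is generated by the operators $\partial/\partial B_{ik}$ and the entries of
\begin{equation}\label{eq:gl}
X\nabla^X-\gamma\Id,\qquad\text{where}\quad\gamma=(E-d)/2 .
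\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be the Fourier transform from the Weyl algebra of $Z$ to $D$. It sends $z_a$ to $-\partial_a$ and $\partial/\partial z_a$ to $x_a$. Then $O_\xi=\Phi(\xi+{\rm div}\,\xi-c_\xi)$, with the divergence now taken on $Z$. That divergence is $(L+E+1)\delta_{ij}$ for $\xi_{ij}$ and zero for $\eta_{ik}$.

We use the coordinates $\Sigma=S-BB^{\rm t}$ and $B$ on $Z$. The matrix $\Sigma$ is the Gram matrix of the components of the $\ell_i$ orthogonal to all $p_k$. Hence
$$ \eta_{ik}\,=\,\frac{\partial}{\partial B_{ik}}\qquad\text{and}\qquad \xi_{ij}\,=\,2\,(\Sigma\nabla^\Sigma)_{ji}+\sum_k B_{jk}\frac{\partial}{\partial B_{ik}}. $$
So $\Phi^{-1}(J)$ is generated by the $\partial/\partial B_{ik}$ and the entries of $\Sigma\nabla^\Sigma-\alpha\Id$, where $\alpha=(d-E-L-1)/2$. These operators annihilate Baikov's weight $\det(\Sigma)^\alpha$.

Define $\kappa$ to be $\Phi^{-1}$ followed by the partial Fourier transform $\Sigma\mapsto-\nabla^X$, $\nabla^\Sigma\mapsto X$. The latter sends $(\Sigma\nabla^\Sigma)_{ji}$ to $-(X\nabla^X)_{ij}-\frac{L+1}{2}\delta_{ij}$, and this gives \eqref{eq:gl}. Finally, $\nabla^\Sigma=\nabla^S$ because both derivatives are taken at fixed $B$. Since $\Phi(\nabla^S)=\Lambda$, we have $\kappa(\Lambda)=X$.
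\end{proof}

Let $M_\gamma$ be the quotient of $D_X$ by the left ideal generated by \eqref{eq:gl}. The lemma identifies $D/J_d$ with $M_\gamma\otimes\CC[B]$. The next theorem is the analogue for Feynman integrals of the result in \cite[Section 6]{ALSS}.

\begin{theorem}\label{thm:simple}
For every $d\in\CC$, the operators \eqref{eq:O} generate the annihilator of $f$ in $D[\cU^{-1}]$. If $d\notin\ZZ$, then $D/J_d$ is a simple holonomic $D$-module, isomorphic to $\CC[x,\cU^{-1}]f$, and $J_d=\Ann_D(f)$.
\end{theorem}

\begin{proof}
After inverting $\det X$, the relations \eqref{eq:gl} read $\nabla^X=\gamma X^{-1}$. Hence
$$ M_\gamma[\det{}^{-1}]\,=\,\CC[X,\det{}^{-1}]\det{}^\gamma . $$
This is a connection of rank one on the invertible symmetric matrices, so it is simple over $D_X[\det^{-1}]$. By Lemma \ref{lem:normal}, $J_d$ generates a maximal left ideal of $D[\cU^{-1}]$. That ideal annihilates $f\neq0$, which proves the first claim.

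Now let $d\notin\ZZ$, so that $2\gamma\notin\ZZ$. The group $\GL_L$ acts on $D_X$ through $X\mapsto gXg^{\rm t}$, and it preserves the ideal \eqref{eq:gl}. It therefore acts algebraically on $M_\gamma$ and on $M_\gamma[\det^{-1}]$. Its Lie algebra acts through left multiplication by linear combinations of the entries of \eqref{eq:gl}. In particular, all $D_X$-submodules are stable under $\GL_L$.

We claim that neither module has a nonzero subquotient $M'$ supported on $\{\det X=0\}$. Suppose there is one, and let $r<L$ be the largest rank that occurs in its support. Over the open set of matrices of rank $\geq r$, consider the subsheaf $M''\subset M'$ annihilated by the ideal of the orbit of rank $r$ matrices. This is a nonzero equivariant quasi-coherent sheaf on that orbit. Its fiber at $X_0=\diag(\Id_r,0)$ is therefore nonzero.

The subgroup $\diag(1,\ldots,1,t)$ fixes $X_0$, and its vector field is $\epsilon=2(X\nabla^X)_{LL}$. Since this subgroup acts algebraically, $\epsilon-2\gamma$ acts on the fiber diagonalizably, with integer eigenvalues. Near $X_0$ we use the coordinates $A,C,T$ defined by
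$$ X\,=\,\begin{pmatrix}A&C\\ C^{\rm t}&\;C^{\rm t}A^{-1}C+T\end{pmatrix},\qquad A\in\Sym_r . $$
With entries indexed by their positions in $X$, we have
$$ \epsilon\,=\,\sum_{i\leq r}C_{iL}\frac{\partial}{\partial C_{iL}}\,+\sum_{r<i<L}T_{iL}\frac{\partial}{\partial T_{iL}}\,+\,2\,T_{LL}\frac{\partial}{\partial T_{LL}} . $$
The orbit is $\{T=0\}$, so each $T_{iL}\,\partial/\partial T_{iL}$ acts on $M''$ as $-1$. The operators $\partial/\partial C_{iL}$ preserve $M''$ and $C$ vanishes at $X_0$, so the first sum acts on the fiber as zero. Thus $\epsilon$ acts there as $-(L-r+1)$. This forces $2\gamma\in\ZZ$, and the claim follows.

We apply the claim to the kernel and cokernel of $M_\gamma\to M_\gamma[\det^{-1}]$, and to the proper quotients of $M_\gamma[\det^{-1}]$. It shows that $M_\gamma=M_\gamma[\det^{-1}]$ and that this module is simple. By Lemma \ref{lem:normal}, $D/J_d$ is simple and $\cU$ acts bijectively on it. By the first part, it equals $\CC[x,\cU^{-1}]f$, which is holonomic.
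\end{proof}

\begin{remark}
The assumption on the Gram matrix cannot be dropped. Take $L=E=1$ with $p^2=0$, and let $z_1=\ell^2$ and $z_2=2\,\ell\cdot p$. Then $f=x_1^{-d/2}$, and $J$ is generated by $2x_1\partial_1+x_2\partial_2+d$ and $x_1\partial_2$. Both operators annihilate the distribution $\delta(x_1)\,x_2^{2-d}$ on $\{x_2>0\}$. The operator $\partial_2$ annihilates $f$, but for $d\neq2$ it does not annihilate this distribution.
\end{remark}

\section{Integer dimensions}\label{sec4}

In an integer dimension $d<L+E$, the momenta are linearly dependent. The minors of size $d+1$ of their Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}S&B\\ B^{\rm t}&\Id_E\end{pmatrix}
\end{equation}
then vanish. Relations of this kind were used by Remiddi and Tancredi \cite{RT}. We write the minors as polynomials in $z$ and substitute $z_a\mapsto-\partial_a$, and we call the results {\em Gram operators}. They play the role of the equations of the group in \cite{ALSS}.

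\begin{theorem}\label{thm:ann}
The following holds for every family.
\begin{enumerate}
\item We have $J=\Ann_{D[d]}(f)$ and $\,\CC(d)\otimes_{\CC[d]}D[d]/J\,=\,\CC(d)[x,\cU^{-1}]f$.
\item For $d\in\CC$, we have $J_d\neq\Ann_D(f)$ if and only if $d=E+i-2j$ for some integers $0\leq i<L$ and $j\geq0$. For $L\geq2$, these values are the integers less than $L+E$.
\item For every integer $d\geq E$, the ideal $\Ann_D(f)$ is generated by $J_d$ and the Gram operators.
\end{enumerate}
\end{theorem}

The proof uses the classical decomposition of polynomials on symmetric matrices; see \cite[Chapters VII and XI]{FK}. We have $\CC[X]=\bigoplus_\lambda A_\lambda$, where $\lambda$ runs over partitions of length $l(\lambda)\leq L$, and $A_\lambda$ is the irreducible $\GL_L$-module of highest weight $2\lambda$. The minors of size $r+1$ span $A_{(1^{r+1})}$, and the ideal they generate contains $A_\lambda$ whenever $l(\lambda)>r$. The ring $\CC[X,\det^{-1}]$ contains each irreducible module with even highest weight once, and no others. For $q\in A_\mu$, the generalized Cayley identity states that
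\begin{equation}\label{eq:cayley}
q(\nabla^X)\bullet\det{}^\gamma\,=\,c_\mu(\gamma)\,q(X^{-1})\det{}^\gamma,\qquad
c_\mu(\gamma)\,=\,\prod_{i=1}^{L}\,\prod_{j=0}^{\mu_i-1}\Bigl(\gamma+\frac{i-1}{2}-j\Bigr).
\end{equation}

The operators $q(\nabla^X)$ with $q\in A_\mu$ form the dual module $A_\mu^*$. For $l(\lambda)+l(\mu)\leq L$, let $V_{\lambda\mu}\subset A_\lambda\cdot A_\mu^*\subset D_X$ be the irreducible module generated by the product of the highest weight vectors. Its highest weight is $(2\lambda_1,2\lambda_2,\ldots,-2\mu_2,-2\mu_1)$. Every even dominant weight arises from exactly one such pair.

Let $M$ be the quotient of $D_X[\gamma]$ by \eqref{eq:gl}, with $\gamma$ an indeterminate. The structure of $M$ is closely related to known results on symmetric determinants, such as those in \cite{Kot,Rai}. We give a direct proof of what we need.

\begin{lemma}\label{lem:free}
We have $M=\bigoplus\CC[\gamma]\otimes V_{\lambda\mu}$, summed over $l(\lambda)+l(\mu)\leq L$. In suitable bases, the natural map $M\to\CC[\gamma][X,\det^{-1}]\det^\gamma$ is diagonal, with entry $c_\mu(\gamma)$ on $V_{\lambda\mu}$.
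\end{lemma}

\begin{proof}
Filter $M$ by total degree in $X$ and $\nabla^X$. The associated graded module is a quotient of $\CC[\gamma]\otimes R$, where $R=\CC[X,Y]/\langle XY\rangle$ and $Y$ is the symbol of $\nabla^X$.

Put $V=\CC^L$. The part of $R$ of bidegree $(a,b)$ is a quotient of $V^{\otimes2a}\otimes (V^*)^{\otimes2b}$. Every tensor with a factor $\Id\in V\otimes V^*$ maps to zero, because that factor produces an entry of $XY$. So this part of $R$ is a quotient of the space of traceless tensors. Under $\GL_L\times\,\mathfrak S_{2a}\times\mathfrak S_{2b}$, that space decomposes as
$$ \bigoplus_{l(\sigma)+l(\tau)\leq L} V_{[\sigma,\tau]}\otimes S^\sigma\otimes S^\tau ; $$
see \cite{Koi}. Here $V_{[\sigma,\tau]}$ has highest weight $(\sigma_1,\sigma_2,\ldots,-\tau_2,-\tau_1)$, and $S^\sigma,S^\tau$ are Specht modules. By Schur--Weyl duality, the image of $A_\lambda\otimes A_\mu^*$ in $R$ comes from the summand with $(\sigma,\tau)=(2\lambda,2\mu)$. Hence it is zero if $l(\lambda)+l(\mu)>L$. Otherwise it is the image of $V_{\lambda\mu}$, since this module occurs only once in $A_\lambda\otimes A^*_\mu$. By induction on the degree, the $V_{\lambda\mu}$ span $M$ over $\CC[\gamma]$.

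The linear map $p(X)q(\nabla^X)\mapsto p(X)q(X^{-1})$ is equivariant, and it is nonzero on a product of highest weight vectors. It therefore maps $\bigoplus V_{\lambda\mu}$ isomorphically onto $\CC[X,\det^{-1}]$. By \eqref{eq:cayley}, the action of $V_{\lambda\mu}$ on $\det^\gamma$ is $c_\mu(\gamma)$ times this map. The $c_\mu$ are nonzero polynomials, so there are no $\CC[\gamma]$-linear relations in $M$ among bases of the $V_{\lambda\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ann}]
By Lemmas \ref{lem:normal} and \ref{lem:free}, $D[d]/J$ is a free $\CC[d]$-module. If $P\in D[d]$ annihilates $f$, then its class in this module vanishes at every $d\notin\ZZ$, by Theorem \ref{thm:simple}. Hence $P\in J$. Over $\CC(d)$, the map in Lemma \ref{lem:free} is bijective. So $\cU$ acts bijectively on the module generated by $f$. This proves (1).

Now fix $d\in\CC$. By the first claim in Theorem \ref{thm:simple}, $\Ann_D(f)/J_d$ is the $\cU$-torsion of $D/J_d$. Under $\kappa$ it becomes $K_\gamma\otimes\CC[B]$, where $K_\gamma$ is the kernel of $M_\gamma\to M_\gamma[\det^{-1}]$. By Lemma \ref{lem:free}, $K_\gamma$ is the sum of those $V_{\lambda\mu}$ for which $c_\mu(\gamma)=0$. The roots of the $c_\mu$ give (2).

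For $d\geq L+E$, part (3) follows from (2). Let $d=E+r$ with $0\leq r<L$, so that $\gamma=-r/2$. Then $c_\mu(\gamma)=0$ if and only if $l(\mu)>r$. Hence $K_\gamma$ is generated by the minors of size $r+1$ of $\nabla^X$. These correspond to the minors of size $r+1$ of $\Sigma$. Since $\Sigma$ is the Schur complement of $\Id_E$ in \eqref{eq:gram}, they generate the same ideal as the minors of size $d+1$ of \eqref{eq:gram}.
\end{proof}

\section{The Lee--Pomeransky polynomial}\label{sec5}

We now turn to questions (A) and (B). Put $\cG=\cU+\cF$ and $s=-d/2$. We write $\theta_a=x_a\partial_a$ and
$$ H\,=\,\theta_1+\cdots+\theta_N-(L+1)s . $$
The Mellin transform of $\cG^s$ equals $I(\nu)$ up to Gamma factors \cite{BBKP,LP}, and $\theta_a$ acts on it as $-\nu_a$. The Gamma factors modify the IBP operators as follows. Grade $D[s]$ by $\deg x_a=1$ and $\deg\partial_a=-1$. Each operator \eqref{eq:O} is a sum $O_\xi^0+O_\xi^1$ of terms of degrees $0$ and $1$. The ideal of \cite{BBKP} is
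$$ \Mom\,=\,\langle\, O_\xi^0+O_\xi^1\,H\,\rangle\,\subset\,D[s]. $$
Question (A) asks whether every $P\in\Ann_{D[s]}(\cG^s)$ satisfies $qP\in\Mom$ for some nonzero $q\in\CC[s,\theta_1,\ldots,\theta_N]$. We prove this with a polynomial $q$ of a very special form.

\begin{theorem}\label{thm:A}
An operator $P\in D[s]$ annihilates $\cG^s$ if and only if there are integers $k_1,\ldots,k_r$ such that $\,(H+k_1)\cdots(H+k_r)\,P\in\Mom$.
\end{theorem}

\begin{proof}
If $P$ has degree $j$, then $HP=P(H+j)$. We may therefore invert all $H+k$ with $k\in\ZZ$, and we call the resulting graded Ore localization $D'$. For $j\in\ZZ$, let $(t)_j$ be the rational function $\Gamma(t+j)/\Gamma(t)$. For $P\in D'$ of degree $j$, set $\varphi(P)=P\cdot(H)_j$. The identity $(H+j')_j\,(H)_{j'}=(H)_{j+j'}$ shows that $\varphi$ is an automorphism of $D'$. It maps $O_\xi$ to $O^0_\xi+O^1_\xi H$.

Consider the formal series $\sum_{k\geq k_0}u_k\,\cU^s$, where $k_0\in\ZZ$ and $u_k\in\CC(s)[x,\cU^{-1}]$ is homogeneous of degree $k$. The operator $H$ multiplies the $k$th term by $k-s$, so these series form a $D'$-module. It contains
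$$ f\,=\,\sum_{k\geq0}\frac{1}{k!}\Bigl(-\frac{\cF}{\cU}\Bigr)^{k}\cU^s\qquad\text{and}\qquad
\cG^s\,=\,\sum_{k\geq0}\frac{(-s)_k}{k!}\Bigl(-\frac{\cF}{\cU}\Bigr)^{k}\cU^s . $$
The series have the same annihilators in $D[s]$ as the functions. Indeed, an operator multiplies either function by a rational function, and the expansion of a nonzero rational function is nonzero.

Let $\Psi$ be the bijection that multiplies the $k$th term by $(-s)_k$. Then $\Psi(f)=\cG^s$. We also have $\Psi P\Psi^{-1}=\varphi(P)$, because $(-s)_{k+j}/(-s)_k=(k-s)_j$. Using Theorem \ref{thm:ann}(1), we get
$$ \Ann_{D'}(\cG^s)\,=\,\varphi\bigl(\Ann_{D'}(f)\bigr)\,=\,\varphi(D'J)\,=\,D'\Mom . $$
Clearing denominators on the left gives the assertion.
\end{proof}

The main theorem of \cite{BBKP} states that $\CC(s,\theta)\otimes_{\CC[s,\theta]}D[s]\,\cG^s$ has dimension $(-1)^N\chi$ over $\CC(s,\theta)$, where $\chi$ is the Euler characteristic of $(\CC^*)^N\setminus\{\cG=0\}$. Theorem \ref{thm:A} identifies this vector space with $\CC(s,\theta)\otimes_{\CC[s,\theta]} D[s]/\Mom$.

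\begin{corollary}
For symbolic $\nu$ and $d$, the IBP identities alone reduce a family to exactly $(-1)^N\chi$ master integrals.
\end{corollary}

\begin{example}
The factors $H+k$ are needed. In Example \ref{ex:bubble} we have $\cG=x_1+x_2+x_1x_2$, and $\cG^s$ is annihilated by $P=(1+x_1)\partial_1-(1+x_2)\partial_2$. At $d=3$, both generators of $\Mom$ annihilate the delta function at the origin, and $P$ does not. Hence $P\notin\Mom$.
\end{example}

The generators of $\Mom$ have order one. So, up to the factors $H+k$, question (B) has a positive answer for families. The question also makes sense for the polynomial $\cG$ of a graph, with one variable per edge and no auxiliary propagators. There it fails.

\begin{theorem}\label{thm:B}
Consider the complete bipartite graph $K_{4,5}$ with arbitrary masses. Let a momentum $p$ with $p^2\neq0$ enter and leave at two distinct vertices on the side with four vertices. Then $\Ann_{D[s]}(\cG^s)$ is not generated by operators of order at most one.
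\end{theorem}

We shall see that $\cG$ has no Euler vector field at the origin. A link between Euler vector fields and generation in order one is known from the work of Torrelli \cite{Tor}. Our example also relies on the fact that the Jacobian ideal of $\cU$ can be smaller than the ideal of submaximal minors of $\Lambda$. These two ideals were compared in \cite{DSW}.

We recall the classical formulas for a connected graph; see \cite{BW}. The matrix $\Lambda(x)$ represents the form $\sum_ex_ek_ek'_e$ on the cycle space, and $\cU=\sum_T\prod_{e\notin T}x_e$, summed over spanning trees $T$. Put $y_e=1/x_e$. The {\em energy} is the quadratic form $\sum_{e=\{u,v\}}y_e(w_u-w_v)^2$ on functions $w$ on the vertices, modulo constants. It is nondegenerate if and only if $\cU\neq0$. The {\em resistance} $R_{uv}$ is the value of the dual quadratic form on the functional $w_u-w_v$. If $p$ enters and leaves at the vertices $1$ and $3$, then Kirchhoff's theorems give
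\begin{equation}\label{eq:kirch}
\frac{\cF}{\cU}\,=\,p^2R_{13}+\sum_em_ex_e\qquad\text{and}\qquad
\frac{\partial_e\bullet\,\cU}{\cU}\,=\,y_e-y_e^2R_{uv}\quad\text{for } e=\{u,v\}.
\end{equation}
We label the four vertices on the smaller side of $K_{4,5}$ by $1,2,3,4$.

\begin{lemma}\label{lem:jac}
In the setting of Theorem \ref{thm:B}, the polynomial $\cF$ is not in the ideal generated by the partial derivatives of $\cU$.
\end{lemma}

\begin{proof}
We construct a curve along which $\cF/\cU$ grows faster than every $(\partial_e\bullet\cU)/\cU$. Fix $\omega\in(\CC^*)^5$ with coordinate sum zero, and put $\langle u,v\rangle=\sum_ju_jv_j/\omega_j$. The hyperplane $\omega^\perp$ consists of the vectors with coordinate sum zero. The form is nondegenerate on the three-dimensional space $\omega^\perp/\CC\omega$.

Choose $\beta\in\omega^\perp$ such that $\langle\beta,\beta\rangle\neq0$ and all coordinates of $\omega/4\pm\beta$ are nonzero. Choose $u,v\in\omega^\perp$ orthogonal to $\beta$, with $\langle u,u\rangle=\langle v,v\rangle=0$ and $\langle u,v\rangle=1$. We arrange the $y_e$ in a $4\times5$ matrix, and we take its rows to be
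$$ \tfrac{\omega}{4}+\beta+tu,\qquad\tfrac{\omega}{4}+\beta-tu,\qquad\tfrac{\omega}{4}-\beta+tv,\qquad\tfrac{\omega}{4}-\beta-tv . $$
All $x_e$ and $y_e$ stay bounded as $t\to0$. The row sums are zero and the column sums are the $\omega_j$.

Let $w_1,\ldots,w_4$ and $\zeta_1,\ldots,\zeta_5$ be the values of a function on the vertices. We normalize it by $w_1+\cdots+w_4=0$, and we write
$$ w_1,w_2\,=\,\tfrac{r_0}{4}\pm\tfrac{r_1}{2},\qquad w_3,w_4\,=\,-\tfrac{r_0}{4}\pm\tfrac{r_2}{2}. $$
Put $b=r_0\beta+tr_1u+tr_2v$ and $\zeta'_j=\zeta_j-b_j/\omega_j$. The energy equals
$$ \sum_j\bigl(\omega_j\zeta_j^2-2b_j\zeta_j\bigr)\,\,=\,\,\sum_j\omega_j(\zeta'_j)^2\,-\,\langle\beta,\beta\rangle\,r_0^2\,-\,2t^2r_1r_2 . $$
It is nondegenerate for $t\neq0$. Consider a functional whose coefficients in the coordinates $\zeta',r_0,r_1,r_2$ are bounded. If $\rho_1,\rho_2$ are the coefficients of $r_1,r_2$, then the dual form takes the value $-2\rho_1\rho_2/t^2+O(1)$.

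For $w_1-w_3$ we find $R_{13}=1/(2t^2)+O(1)$. For an edge, the functional is $w_i-\zeta'_j-b_j/\omega_j$. One of $\rho_1,\rho_2$ is then $O(t)$, so the resistance is $O(1/t)$. By \eqref{eq:kirch}, $\cF/\cU$ has a double pole at $t=0$, while each $(\partial_e\bullet\cU)/\cU$ has at most a simple pole.
\end{proof}

\begin{lemma}\label{lem:rigid}
For $K_{4,5}$, no nonzero constant vector field annihilates $\cU$. A linear vector field that maps $\cU$ into $\CC\,\cU$ is a multiple of $\sum_e\theta_e$.
\end{lemma}

\begin{proof}
We prove the first statement for any $3$-edge-connected graph. Suppose that $\sum_ec_e\partial_e$ annihilates $\cU$. We may take $c$ to be real. Then $\det(\Lambda(1,\ldots,1)+t\Lambda(c))$ is constant in $t$. Since $\Lambda(1,\ldots,1)$ is positive definite, $\Lambda(c)=0$. By Menger's theorem, each edge $e$ is the only common edge of two cycles. Evaluating $\Lambda(c)$ on this pair gives $c_e=0$.

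Now suppose that $\sum c_{ee'}x_e\partial_{e'}$ maps $\cU$ into $\CC\,\cU$. As $\cU$ is multilinear, the coefficient of $x_e^2$ shows that $\sum_{e'\neq e}c_{ee'}\partial_{e'}$ annihilates $\partial_e\bullet\cU$. This is the polynomial $\cU$ of the graph $K_{4,5}\setminus e$, which is $3$-edge-connected. Hence $c_{ee'}=0$ for $e\neq e'$. It follows that $\sum_{e\notin T}c_{ee}$ is the same for all spanning trees $T$. Any two edges lie on a common cycle, so there are two spanning trees that differ by exchanging them. Thus all $c_{ee}$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Comparing powers of $s$, we see that every annihilator of order at most one is a $\CC[s]$-linear combination of operators $\xi-sa$. Here $\xi$ is a polynomial vector field, $a\in\CC[x]$, and $\xi\bullet\cG=a\,\cG$.

Decompose $\xi=\xi_{-1}+\xi_0+\xi_1+\cdots$ and $a=a_0+a_1+\cdots$ by degree. In degree $L-1$, the equation says $\xi_{-1}\bullet\cU=0$. So $\xi_{-1}=0$ by Lemma \ref{lem:rigid}. In degree $L$, it says $\xi_0\bullet\cU=a_0\,\cU$. So $\xi_0=c\sum_e\theta_e$ and $a_0=cL$ for some $c\in\CC$. In degree $L+1$, it now says
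$$ c\,\cF\,=\,a_1\,\cU-\xi_1\bullet\cU . $$
By Euler's identity, the right side lies in the Jacobian ideal of $\cU$. Lemma \ref{lem:jac} gives $c=0$.

Thus $a$ vanishes at the origin, and $\xi$ vanishes there to second order. Therefore $\xi-sa$ annihilates the class $\delta$ of $1$ in $D[s]/\sum_eD[s]\,x_e$. On the other hand, Bernstein's theorem \cite{Ber} provides $P\in D[s]$ and a nonzero polynomial $b(s)$ with $P\bullet\cG^{s+1}=b(s)\,\cG^s$. The operator $P\,\cG-b(s)$ annihilates $\cG^s$, and it maps $\delta$ to $-b(s)\,\delta\neq0$. So it is not in the left ideal generated by the $\xi-sa$.
\end{proof}

\section{Integer exponents}\label{sec6}

A relation among integrals with specific integer exponents need not come from a recurrence valid for all $\nu$. For instance, when masses coincide, the symmetries of a graph give such relations; see \cite{DMSS}. In this section we show that, when the masses are independent, integration by parts accounts for every linear relation.

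We fix linearly independent Euclidean external momenta and an integer $n\leq N$. We consider a family $z_a=k_a^2+m_a$, where the $k_a$ are real linear combinations of the momenta. The squared masses $m=(m_1,\ldots,m_n)$ are independent positive variables, and $m_a=0$ for $a>n$. The last $N-n$ propagators appear only in numerators. So the exponents range over
$$ \Omega\,=\,\ZZ^n\times\ZZ_{\leq0}^{N-n}. $$
This covers every graph whose $n$ propagators are linearly independent modulo constants, with arbitrary numerators.

Put $\mathcal A=\CC(d)[m]$ and $\mathcal M=\mathcal A[x,\cU^{-1}]f$. On the closed orthant $\RR_{\geq 0}^N$ we have $\cU\geq0$. Where $\cU>0$, the function $\cF/\cU$ is the minimum over $\ell$ of $\sum_ax_az_a$, so $\cF/\cU\geq m\cdot x$. Let $u\in\mathcal M$ and let $d$ be real and sufficiently negative. Then $u$ and any given finite number of its derivatives extend continuously to the closed orthant, by zero on $\{\cU=0\}$. They decay exponentially in $x_1,\ldots,x_n$. For $\nu\in\Omega$ we can therefore define
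\begin{equation}\label{eq:pair}
\langle[\nu],u\rangle\,=\,\int\Bigl(\,\prod_{\nu_a\leq0}(-\partial_a)^{-\nu_a}\bullet u\Bigr)\,\prod_{\nu_a>0}\frac{x_a^{\nu_a-1}\,{\rm d}x_a}{(\nu_a-1)!}.
\end{equation}
The integral is over the {\em face of $\nu$}, that is, the face of the orthant on which $x_a=0$ whenever $\nu_a\leq0$. The function $I(\nu)=\langle[\nu],f\rangle$ of $(d,m)$ is the dimensionally regularized Feynman integral in its usual Schwinger form. Identities among such functions are understood to hold for all $m\in\RR_{>0}^n$ and all $d\ll0$.

Let $\mathcal T$ be the free $\mathcal A$-module on the symbols $[\nu]$ with $\nu\in\Omega$. It is a right module over $D_{\mathcal A}=\mathcal A\otimes D$, by the rules
$$ [\nu]\,x_a\,=\,\nu_a\,[\nu+e_a]\qquad\text{and}\qquad[\nu]\,\partial_a\,=\,-[\nu-e_a]. $$
The Leibniz rule and integration by parts in \eqref{eq:pair} give $\langle tP,u\rangle=\langle t,P\bullet u\rangle$. The elements $[\nu]\,O_\xi$ are the IBP identities with integer seeds. They are the input to Laporta's algorithm.

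\begin{theorem}\label{thm:integer}
Suppose that $\sum_\nu c_\nu\,I(\nu)=0$, where the sum is over a finite subset of $\Omega$ and $c_\nu\in\CC(d,m)$. Then $\sum_\nu c_\nu[\nu]$ is a $\CC(d,m)$-linear combination of the IBP identities $[\nu]\,O_\xi$ with $\nu\in\Omega$.
\end{theorem}

\begin{proof}
We may assume that $c_\nu\in\mathcal A$. Write $f=e^{-m\cdot x}f_0$. Conjugation by $e^{m\cdot x}$ is an automorphism of $D_{\mathcal A}$ that takes the $O_\xi$ to the IBP operators of the massless family. So Theorem \ref{thm:ann}(1) gives $D_{\mathcal A}/\langle O_\xi\rangle=\mathcal M$. Hence the quotient of $\mathcal T$ by the IBP identities is
$$ \mathcal W\,=\,\mathcal T\otimes_{D_{\mathcal A}}\mathcal M . $$
We must show that the map $t\otimes u\mapsto\langle t,u\rangle$ is injective on $\mathcal W$.

We first remove the masses from the coefficients. For $u=gf$ with $g\in\mathcal A[x,\cU^{-1}]$, put $u'=e^{-m\cdot x}\,\partial_a\bullet(gf_0)$. Then $m_au=u'-\partial_a\bullet u$, and so
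$$ t\otimes m_au\,=\,t\otimes u'\,-\,t\,\partial_a\otimes u . $$
The degree of $u'/f$ in $m$ is at most that of $g$. By induction on this degree, $\mathcal W$ is spanned over $\CC(d)$ by the elements $[\nu]\otimes gf$ with $g\in\CC[x,\cU^{-1}]$.

If $a>n$ and $\nu_a<0$, we write $[\nu]=-[\nu+e_a]\,\partial_a$ and move $\partial_a$ to the second factor. This introduces no masses, since $m_a=0$. Finally, we choose a common denominator $\cU^k$ and move the numerators to the first factor. Thus every element of $\mathcal W$ has the form
$$ t\otimes\cU^{-k}f,\qquad\text{where}\quad t\,=\sum_{\nu\in\ZZ^n\times\{0\}}b_\nu\,[\nu]\quad\text{and}\quad b_\nu\in\CC(d). $$

Suppose that $\langle t,\cU^{-k}f\rangle=0$. Set $x_{n+1}=\cdots=x_N=0$ and fix $d\ll0$. Formula \eqref{eq:pair} lets us view $t$ as a distribution on $\RR^n$. The functional $\psi\mapsto\langle t,\cU^{-k}f_0\,\psi\rangle$ is a tempered distribution supported in the orthant. Its Laplace transform at $m$ is $\langle t,\cU^{-k}f\rangle=0$, so this distribution vanishes. On the open set $\{\cU>0\}$, the function $\cU^{-k}f_0$ is smooth and nowhere zero. Hence $t$ vanishes on that set.

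We claim that $\cU$ is identically zero on the face of every $\nu$ with $b_\nu\neq0$. If not, choose such a face $\sigma$ with $\cU|_\sigma\neq0$, maximal under inclusion. No larger face occurs in $t$. Near a relative interior point of $\sigma$ with $\cU>0$, only the terms with face $\sigma$ contribute to $t$. They are monomials on $\sigma$ times transversal derivatives of the delta function of $\sigma$, so they are linearly independent. Their coefficients $b_\nu$ then vanish for all $d\ll0$, a contradiction.

The claim implies that $t\,\cU^r=0$ for large $r$. Therefore $t\otimes\cU^{-k}f=t\,\cU^r\otimes\cU^{-k-r}f=0$.
\end{proof}

In particular, master integrals that form a basis modulo the IBP identities are linearly independent over $\CC(d,m)$ as functions.

Two problems are not settled here. The graph in Theorem \ref{thm:B} has twelve loops and no auxiliary propagators. We do not know the smallest such graph, nor whether (B) holds for families without the factors $H+k$. Also, the description of $\mathcal W$ as a tensor product is valid for any fixed masses, but our proof of injectivity lets the masses vary. It would be valuable to determine the kernel when masses vanish or coincide, and to compare it with the symmetry relations in \cite{DMSS}.

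\begin{thebibliography}{99}
\begin{small}
\setlength{\itemsep}{-0.5mm}

\bibitem{ALSS} M.\,F.~Adamer, A.\,C.~L\H{o}rincz, A.-L.~Sattelberger, and B.~Sturmfels:
{\em Algebraic analysis of rotation data}, {\tt arXiv:1912.00396}.

\bibitem{Bai} P.\,A.~Baikov:
{\em Explicit solutions of the multi-loop integral recurrence relations and its application},
Nucl. Instrum. Meth. A {\bf 389} (1997), 347--349.

\bibitem{Ber} I.\,N.~Bernstein:
{\em The analytic continuation of generalized functions with respect to a parameter},
Funct. Anal. Appl. {\bf 6} (1972), 273--285.

\bibitem{BBKP} T.~Bitoun, C.~Bogner, R.\,P.~Klausen, and E.~Panzer:
{\em Feynman integral relations from parametric annihilators},
Lett. Math. Phys. {\bf 109} (2019), 497--564.

\bibitem{BW} C.~Bogner and S.~Weinzierl:
{\em Feynman graph polynomials},
Int. J. Mod. Phys. A {\bf 25} (2010), 2585--2618.

\bibitem{BGLSZ} J.~B\"ohm, A.~Georgoudis, K.\,J.~Larsen, M.~Schulze, and Y.~Zhang:
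{\em Complete sets of logarithmic vector fields for integration-by-parts identities of Feynman integrals},
Phys. Rev. D {\bf 98} (2018), 025023.

\bibitem{CT} K.\,G.~Chetyrkin and F.\,V.~Tkachov:
{\em Integration by parts: the algorithm to calculate $\beta$-functions in 4 loops},
Nucl. Phys. B {\bf 192} (1981), 159--204.

\bibitem{DSW} G.~Denham, M.~Schulze, and U.~Walther:
{\em Matroid connectivity and singularities of configuration hypersurfaces},
Lett. Math. Phys. {\bf 111} (2021), 11.

\bibitem{DMSS} C.~Duhr, S.~Maggio, C.~Semper, and S.\,F.~Stawinski:
{\em Discrete symmetries of Feynman integrals}, {\tt arXiv:2604.08332}.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi:
{\em Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Koi} K.~Koike:
{\em On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters},
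Adv. Math. {\bf 74} (1989), 57--86.

\bibitem{Kot} B.\,V.~Kotsev:
{\em Determinantal ideals of linear type of a generic symmetric matrix},
J. Algebra {\bf 139} (1991), 484--504.

\bibitem{Koy} T.~Koyama:
{\em The annihilating ideal of the Fisher integral}, {\tt arXiv:1503.05261}.

\bibitem{Lap} S.~Laporta:
{\em High-precision calculation of multiloop Feynman integrals by difference equations},
Int. J. Mod. Phys. A {\bf 15} (2000), 5087--5159.

\bibitem{Lee} R.\,N.~Lee:
{\em Group structure of the integration-by-part identities and its application to the reduction of multiloop integrals},
JHEP {\bf 07} (2008), 031.

\bibitem{LP} R.\,N.~Lee and A.\,A.~Pomeransky:
{\em Critical points and number of master integrals},
JHEP {\bf 11} (2013), 165.

\bibitem{Rai} C.~Raicu:
{\em Characters of equivariant $D$-modules on spaces of matrices},
Compos. Math. {\bf 152} (2016), 1935--1965.

\bibitem{RT} E.~Remiddi and L.~Tancredi:
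{\em Schouten identities for Feynman graph amplitudes; the master integrals for the two-loop massive sunrise graph},
Nucl. Phys. B {\bf 880} (2014), 343--377.

\bibitem{SP} A.\,V.~Smirnov and A.\,V.~Petukhov:
{\em The number of master integrals is finite},
Lett. Math. Phys. {\bf 97} (2011), 37--44.

\bibitem{Tor} T.~Torrelli:
{\em On meromorphic functions defined by a differential system of order 1},
Bull. Soc. Math. France {\bf 132} (2004), 591--612.

\end{small}
\end{thebibliography}
\end{document}
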